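\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{opr}{Definition}

\title{Mirror bodies invisible in uncountably many directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct bodies with mirror surface that are invisible in uncountably many directions. Given countably many hyperplanes in $\R^n$, $n\ge2$, any smooth domain with connected boundary can be enlarged, inside an arbitrarily small neighborhood, to a body invisible in every direction parallel to one of these hyperplanes or to one of continuum many others. In particular, there is a body in $\R^3$ invisible in all horizontal directions, and a plane body whose directions of invisibility contain a Cantor set in every arc. The body is a disjoint union of countably many domains with $C^1$ boundary, and the invisible rays make finitely many reflections.
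\end{abstract}

\section{Introduction}

Among the models of invisibility, the billiard one offers the fewest tools: light moves along straight lines, and the only optical element is a mirror. We are interested in how large the set of directions of invisibility can be in this model.

We use the definitions of Plakhov \cite{P}. A {\it body} is a bounded union of finitely or countably many pairwise disjoint compact domains in $\R^n$. A {\it trajectory} is a broken line with finitely many vertices and two unbounded links, which meets the body only at its vertices and is reflected there, transversally, by the billiard law. It is {\it invisible} if its unbounded links lie on one line and have the same direction. A body is {\it invisible along} $v\in S^{n-1}$ if almost every line with direction $v$ either misses the body or carries the initial link of an invisible trajectory.

The closest earlier results are the following.

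$\bullet$ There are bodies invisible in one direction (Aleksenko and Plakhov \cite{AP}), in any two directions in the plane, and in three orthogonal directions in $\R^3$ (Plakhov and Roshchina \cite{PR2}).

$\bullet$ For finitely many directions in the plane, with angles between them commensurable with $\pi$, there is an invisible body lying between any two concentric discs (Plakhov \cite{P}).

$\bullet$ No body is invisible in all directions \cite{PR1}. A compact plane body bounded by finitely many $C^1$ arcs has only finitely many directions of invisibility \cite{PR3}.

$\bullet$ Approximate invisibility in most directions is possible in the plane (Burdzy and Kulczycki \cite{BK}).

In \cite{P} Plakhov suggested that commensurability is unnecessary, that the discs can be replaced by convex bodies, and that his theorem extends to higher dimensions. He also conjectured that the invisible trajectories of a body form a set of measure zero, and asked how large its dimension can be. (Here lines missing the body are not counted.)

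All the exact constructions listed above give finitely many directions. We show that even countability is not a barrier. For $M\subset S^{n-1}$ put
$$
V(M)=\{v\in S^{n-1}:\ \langle v,m\rangle=0\ \text{ for some } m\in M\}.
$$

\begin{theorem}\label{t1}
Let $n\ge2$, let $D\subset\R^n$ be a compact domain with smooth connected boundary, let $\Omega$ be a bounded connected open set containing $D$, and let $M_0\subset S^{n-1}$ be countable. There exist a set $M$ with $M_0\subset M\subset S^{n-1}$ and a body $B$ with $D\subset B\subset\Omega$ such that

{\rm(i)} every nonempty open subset of $S^{n-1}$ contains a Cantor subset of $M$;

{\rm(ii)} the domains forming $B$ have $C^1$ boundaries;

{\rm(iii)} $B$ is invisible along every vector of $V(M)$.
\end{theorem}

In particular, $B$ can be placed between any convex bodies $D_1\subset\operatorname{int}D_2$. In the plane, the directions of invisibility include any prescribed countable set and a Cantor set in every arc. For $n\ge3$ they include whole great spheres $S^{n-2}$; for example, {\it there is a body in $\R^3$ invisible in every horizontal direction}. The invisible trajectories then have Hausdorff dimension at least $2n-3$ in the $(2n-2)$-dimensional space of lines. If Plakhov's measure zero conjecture holds for these bodies, then $n-2$ is the largest possible dimension of a manifold of directions of invisibility.

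The mirrors are smooth in the sense of \cite{PR3}, that is, of class $C^1$. We do not know whether they can be made $C^2$, and we do not decide whether a set of directions of positive measure is possible. We do not claim that $B$ is closed. In the plane, infinitely many domains are unavoidable by \cite{PR3}.

Curved mirrors are unavoidable too. Indeed, let a union of countably many disjoint polyhedra be invisible along $v$. Some sequence of faces is followed by a positive measure set of lines with direction $v$. The composition of the reflections in these faces preserves $v$ and each of these lines, so it is a translation along $v$. This translation is nonzero, because a broken line is longer than its chord. Thus the sequence determines $\pm v$, and there are only countably many sequences.

Two ideas are borrowed from \cite{P}: to compress a flow before leading it around the obstacle, and to hide each generation of mirrors by the next one. Our corrugations are an elementary form of those of Nash \cite{N} and Alberti \cite{A}. Focusing successive flows on decreasing scales is akin to the Venetian blind construction \cite{F}, which was applied to invisibility in \cite{BK}. The proof does not depend on any result of these papers.

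\section{Notation and the main idea of the proof}

After a homothety, we assume that $\Omega$ lies in the ball of radius $1/4$ about the origin. {\it Area} means $(n-1)$-dimensional Hausdorff measure.

An oriented line is a pair $\ell=(x,v)\in\R^{2n}$ with $|v|=1$ and $x\perp v$; its reversal is $-\ell=(x,-v)$. For a Borel set $\cA$ of lines, let $\cA_v=\{x:(x,v)\in\cA\}$, let $|\cA_v|$ be its area, and put
$$
\|\cA\|=\sup_{v\in S^{n-1}}|\cA_v|.
$$
The set of lines meeting a given subset of $\R^n$ has norm at most the area of this subset. A compact set of lines of norm zero is called {\it negligible}.

\begin{lemma}\label{l:usc}
Let $\cA$ and $V\subset S^{n-1}$ be compact, and let $|\cA_v|<c$ for all $v\in V$. Then the same inequality holds for some neighborhood of $\cA$ and all $v$ in some neighborhood of $V$.
\end{lemma}

\begin{proof}
Otherwise there are $v_i\to v\in V$ such that the slice over $v_i$ of the $(1/i)$-neighborhood of $\cA$ has area at least $c$. Carry this slice to $v^\perp$ by a rotation close to the identity. For large $i$ it falls into any prescribed neighborhood of $\cA_v$, and some such neighborhood has area less than $c$.
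\end{proof}

We work with compact sets of lines that are {\it symmetric}, that is, invariant under reversal. To {\it discard} some lines from such a set is to pass to a symmetric compact subset not containing them. The norm of the removed part is the {\it loss}. By Lemma \ref{l:usc}, a negligible set can be discarded with arbitrarily small loss. Losses are understood to be arbitrarily small unless a bound is given.

Spheres in the space of lines are negligible. Hence we can {\it cut} a symmetric compact set into finitely many disjoint compact sets of arbitrarily small diameter, permuted by reversal. To do so, cover it by a symmetric finite family of small balls, discard their boundary spheres, and group the lines according to the balls containing them.

A {\it finite body} $B$ is a finite union of disjoint compact domains in $\Omega$ with connected $C^1$ boundaries. Its outer unit normal is denoted by $\nu$. The set $\Omega\setminus B$ is connected, since each domain can be bypassed inside a connected collar.

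A {\it deformation} is a $C^1$ diffeomorphism $\phi$ of $\R^n$. Its {\it shift} is $\sup|\phi(p)-p|$ and its {\it slope} is $\sup\|D\phi-I\|$. It is {\it small} if both are small. Under composition, shifts are subadditive and the numbers $1+\text{slope}$ are submultiplicative. If the shifts and slopes of $\phi_1,\phi_2,\ldots$ have small sums, then $\phi_k\circ\cdots\circ\phi_1$ converges in $C^1$ to a deformation. A deformation of slope $\eta\le1/20$ changes unit normals by at most $3\eta$.

A {\it path} for $\ell=(x,v)$ is a broken line with vertices $p_1,\ldots,p_r\in\pl B$ whose first and last links are half-lines of $\ell$. Let $u_0=v,u_1,\ldots,u_r=v$ be the directions of its links. The path is {\it $\tau$-regular}, $0<\tau<1$, if its links meet $B$ only at their endpoints and
$$
\langle u_{i-1},\nu(p_i)\rangle<-\tau,\qquad \langle u_i,\nu(p_i)\rangle>\tau\qquad(1\le i\le r).
$$
The vector $(u_i-u_{i-1})/|u_i-u_{i-1}|$ is the {\it required normal} at $p_i$, and its distance from $\nu(p_i)$ is the {\it defect} at $p_i$. A regular path with zero defects is an invisible trajectory. We call $p_2,\ldots,p_{r-1}$ the {\it inner} vertices.

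\begin{lemma}\label{l:stab}
For a compact family of $\tau$-regular paths for a finite body $B$ there is $\rho>0$ with the following property. Let $\phi$ have slope at most $\tau/20$ and shift at most $\rho$. If a path has vertices on $\phi(\pl B)$, and its line and vertices are within $\rho$ of those of a path of the family, then it is $(\tau/2)$-regular for $\phi(B)$.
\end{lemma}

\begin{proof}
As $\rho\to0$, the normals at the vertices change by at most $3\tau/20+o(1)$, and the directions of the links by $o(1)$. This gives the inequalities. Surround the old vertices by balls of a fixed small radius in which $\nu$ is almost constant. Outside the balls around its endpoints, an old link is at a positive distance from $B$, so the corresponding part of the new link misses $\phi(B)$. Inside such a ball, the preimage of the new link under $\phi$ is a $C^1$ curve starting on $\pl B$, whose tangent is within $\tau/4$ of the direction of the old link. A local defining function of $B$ is strictly monotone along this curve, so the curve does not meet $B$ again.
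\end{proof}

If $\ell$ meets $B$, let $a(\ell)$ be its first point in $B$. If $\ell$ is transversal to $\pl B$ there, its {\it reflected ray} is the entire closed half-line issuing from $a(\ell)$ by the billiard law. Let $b(\ell)$ be the next point of this ray in $B$, if there is one. As long as these hits are transversal, they depend continuously on $\ell$ and on a small deformation of $B$.

\begin{opr}\rm
A {\it scheme} for $B$ on a symmetric compact set $\cS$ is a partition of $\cS$ into finitely many compact {\it classes}, together with a sequence of points $q_1,\ldots,q_l\in\pl B$ for each class, called its {\it relays}. If $\cC$ is a class, then $-\cC$ is another class, with the same relays in the opposite order. To each $\ell\in\cC$ the scheme assigns the path
$$
a(\ell),\ b(\ell),\ q_1,\ \ldots,\ q_l,\ b(-\ell),\ a(-\ell),
$$
which is required to be defined. The scheme has {\it quality} $\ve$ if all its paths are $\ve$-regular and all defects are less than $\ve^2/1000$.
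\end{opr}

The defects at $a(\pm\ell)$ vanish by definition. Having quality $\ve$ is an open condition. It survives a slight enlargement of the classes, a slight motion of the relays along $\pl B$, and a sufficiently small deformation of the body with its relays; the vertices then move as little as we wish. We use this without further comment.

The idea of the proof is as follows. The lines parallel to a hyperplane depend on $2n-3$ parameters, and a mirror is a function of only $n-1$ variables. However, those of the lines that pass through a given point fill a hyperplane, and their reflections again lie in a hyperplane. By slightly turning the normals of the first mirror, we make all the reflected hyperplanes pass through finitely many $(n-2)$-planes on the second mirror. The second hits then occupy almost no area, and different classes use disjoint parts of the second mirror. So each class can be given its own tilt there, and also at its relays.

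This reduces the defects but does not remove them. We therefore repeat the operation on finer and finer scales, {\it on the same mirrors}. The tilts are summable, so the mirrors converge in $C^1$, while the number of reflections of a ray stays fixed. Lines lost on the way are taken up by new mirrors of tiny area. Since the outcome of each step is an open condition, later steps may add hyperplanes close to the earlier ones. This produces the Cantor sets.

\section{Two lemmas on corrugation of mirrors}

A point of $\pl B$ is {\it flat} if some neighborhood of it in $\pl B$ lies in a hyperplane. The components of the set of flat points are the {\it facets}. A finite body is {\it faceted} if its nonflat points, which form a closed set, have zero area.

\begin{lemma}\label{l:facet}
Any finite body can be made faceted by an arbitrarily small deformation.
\end{lemma}

\begin{proof}
Near $p\in\pl B$ write $\pl B$ as a graph $z=f(y)$ over the tangent plane, with origin at $p$. Let $\chi$ be a smooth function supported in the unit ball and equal to $1$ on the ball of radius $1/2$. The map
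$$
(y,z)\mapsto\big(y,\ z-\chi(y/r,z/r)f(y)\big)
$$
is supported in the $r$-ball about $p$ and flattens the part of $\pl B$ in the $(r/2)$-ball. Its slope and shift tend to zero with $r$, uniformly in $p$.

Let $O$ be open in $\pl B$. For small $r$, a maximal $2r$-separated subset of a large compact part of $O$ gives disjoint $r$-balls that meet $\pl B$ only in $O$, and whose concentric $(r/2)$-balls contain at least a fraction $\kappa(n)>0$ of the area of $O$. Flatten in all these balls and remove the resulting closed discs from $O$. Start with $O=\pl B$ and repeat, with rapidly decreasing slopes and shifts. The deformations converge in $C^1$, earlier discs are never moved, and the area of $O$ tends to zero. The edges of the discs have zero area.
\end{proof}

\begin{lemma}\label{l:saw}
Let $K_1,\ldots,K_J$ be disjoint compact sets, each lying in a facet of a finite body $B$, and let $\nu_i$ be unit vectors with $|\nu_i-\nu|<\delta$ on $K_i$. Let $\ve,\tau\in(0,1/8)$ and $\delta\le\ve\tau/1000$. For all large $\omega$ there is a deformation $\phi_\omega$ of slope at most $3\delta/\ve$ and shift $O(1/\omega)$, supported in a prescribed closed neighborhood $Q$ of $\bigcup K_i$, with the following properties.

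{\rm(a)} If $K_i$ is a point, then $\phi_\omega$ fixes it, and the new normal there is $\nu_i$.

{\rm(b)} Let $\cA$ be a symmetric compact set of lines, and let $y$ denote one of the maps $a$, $b$. Suppose that for each $\ell\in\cA$ the ray arrives at $y(\ell)\in\bigcup K_i$ in a direction $u$ with $|\langle u,\nu\rangle|>\tau$. If $y=b$, suppose also that $a(\ell)$ is a transversal hit at a flat point outside $Q$. Then for large $\omega$ we can discard lines, with loss at most $10\ve$, so that whenever $y(\ell)\in K_i$, the corresponding hit on $\phi_\omega(B)$ is a flat point with normal $\nu_i$, at distance $O(1/\omega)$ from $y(\ell)$.
\end{lemma}

\begin{proof}
Take a smooth $1$-periodic function $S$ with $S(t)=t$ for $|t|\le1/2-\ve$, $|S|\le1$ and $|S'|\le1/\ve$. Choose coordinates $(y,z)$ with origin in $K_i$, in which its facet lies in $\{z=0\}$ and $\nu=(0,1)$. Then $\nu_i$ is proportional to $(-g\xi,1)$, where $|\xi|=1$ and $0\le g\le2\delta$. Near $K_i$ put
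$$
\phi_\omega(y,z)=\Big(y,\ z+\chi_i(y,z)\,\frac g\omega\,S(\omega\langle\xi,y\rangle)\Big).
$$
Here the cutoff functions $\chi_i$ equal $1$ near $K_i$, and have disjoint supports in $Q$ that meet $\pl B$ only in the respective facets. The bounds on slope and shift, and also (a), follow.

Near $K_i$ the new boundary is a graph of height at most $2\delta/\omega$, with Lipschitz constant less than $\tau$. It is flat with normal $\nu_i$ where $\dist(\omega\langle\xi,y\rangle,\Z)<1/2-\ve$. A ray as in (b) meets this graph once, at distance at most $2\delta/(\omega\tau)<\ve/\omega$ from $y(\ell)$. For large $\omega$ its earlier course is unchanged. So it suffices to discard the lines with
\begin{equation}\label{bad}
\dist(\omega\langle\xi,y(\ell)\rangle,\Z)>1/2-2\ve .
\end{equation}

Divide $v^\perp$ into cubes of side $h$. By compactness, $h$ can be chosen independently of $v$ so that all lines of a cube meeting $\cA_v$ hit the same facets, near the same $K_i$. On such a cube the map $x\mapsto y(x,v)$ is affine and does not decrease distances. Hence (\ref{bad}) defines parallel slabs of density $4\ve$ and period at most $1/\omega$. For large $\omega$, uniformly in $v$, they fill at most a fraction $5\ve$ of the cube. The cubes in question have total area at most $1$. Discarding the reversed lines as well doubles the loss.
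\end{proof}

\section{Separating flows on the second mirror}

The next lemma is the only place where the form of the set of directions is used.

\begin{lemma}\label{l:sep}
Let $B$ be a faceted finite body and $N\subset S^{n-1}$ a finite set. Let $\cA$ be a symmetric compact set of lines with directions in $V(N)$ and with transversal first hits, partitioned into compact sets $\cC_0,\cC_1,\ldots,\cC_J$. For $j\ge1$ let $G_j$ be a hyperplane such that the reflected ray of every $\ell\in\cC_j$ starts outside $G_j$ and crosses $G_j$.

Then, after discarding lines and applying an arbitrarily small deformation, all first hits are flat, and there are disjoint compact sets $Z_j\subset G_j$, $j\ge1$, of arbitrarily small total area such that
\begin{equation}\label{sep}
\begin{array}{l}
\text{the reflected rays of $\cC_j$ pass through the relative interior of $Z_j$,}\\
\text{and the reflected rays of $\cA\setminus\cC_j$ miss $Z_j$.}
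\end{array}
\end{equation}
Each $Z_j$ lies in a prescribed neighborhood of the original crossing points of $\cC_j$. The deformation is supported in a prescribed neighborhood of $a(\cA)$ and is the identity near each $Z_j$.
\end{lemma}

\begin{proof}
Discard the lines whose first hit is not flat. Put $K=a(\cA)$; this set shrinks whenever lines are discarded. We first keep the surface fixed and change only the normals. For a continuous field $\mu$ of unit vectors on $K$, the {\it $\mu$-ray} of $\ell=(x,v)$ is the closed half-line from $a(\ell)$ with direction $v-2\langle v,\mu\rangle\mu$. All fields below are as close to $\nu$ as we please. In particular, $\mu$-rays are transversal to their facets, and those of $\cC_j$ cross $G_j$.

Call $\mu$ {\it simple} if $K$ is a finite disjoint union of compact {\it pieces}, each in one facet, on each of which $\mu$ is constant and is not orthogonal to any vector of $N$. After discarding the lines that hit the walls of a fine grid on the facets, we can approximate any continuous field uniformly by a simple one. We start with a simple approximation of $\nu$.

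\medskip
{\it The basic step.} Fix $j\ge1$, a vector $m\in N$, and a piece $K'$ on which the current simple field equals $\mu_0$. Write $G=G_j$ and
$$
\cD=\{\ell=(x,v)\in\cC_j:\ v\perp m,\ a(\ell)\in K'\}.
$$
We claim that, after discarding lines and changing the field arbitrarily little and only on $K'$, we obtain a simple field and a compact set $Z\subset G$ of arbitrarily small area with the following property: the $\mu$-rays of $\cD$ pass through the interior of $Z$, and those of $\cA\setminus\cC_j$ miss $Z$.

Assume $\cD\ne\emptyset$. Put $m_0=m-2\langle m,\mu_0\rangle\mu_0$; note that $m_0\ne m$. The $\mu$-rays of $\cD$ are parallel to $m_0^\perp$ and cross $G$. Hence $m_0^\perp$ intersects the direction space of $G$ in a subspace $U$ of dimension $n-2$.

Split $K'$ by a fine grid into disjoint compact {\it cells}, discarding lines as before. Call a cell {\it active} if it meets $a(\cD)$. Active cells stay at a distance from $G$ bounded below independently of the grid. In each active cell $e$ choose a point $p_e$, and choose a translate $\Lambda_e\subset G$ of $U$ very close to $(p_e+m_0^\perp)\cap G$, with all the $\Lambda_e$ distinct. For $p\in e$ let $m_e(p)$ be the unit normal, close to $m_0$, of the hyperplane through $p$ and $\Lambda_e$. Redefine the field on $e$ by
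$$
\mu(p)=\pm\frac{d_e(p)}{|d_e(p)|},\qquad d_e(p)=m-m_e(p).
$$
With the appropriate sign, this tends to $\mu_0$ as the grid is refined. The reflection with normal $\mu(p)$ interchanges $m$ and $m_e(p)$. So, if $v'$ is the direction of the $\mu$-ray of a line $(x,v)$ hitting $p\in e$, then
\begin{equation}\label{inv}
\langle v',m_e(p)\rangle=\langle v,m\rangle .
\end{equation}
For $v\perp m$ the $\mu$-ray therefore lies in the hyperplane through $p$ and $\Lambda_e$, and it can meet $G$ only in $\Lambda_e$. Let $Y_e\subset\Lambda_e$ be the set of crossing points of the lines of $\cD$ hitting $e$. Then $Y=\bigcup Y_e$ is compact and has zero area.

Let us show that the compact set of lines $\ell\in\cA\setminus\cC_j$ whose $\mu$-rays meet $Y$ is negligible. Fix $v$, and put $p=a(\ell)$. There are three cases.

(a) {\it The point $p$ is not in an active cell.} Near $p$ the field is constant, so the $\mu$-rays are parallel and transversal to the facet. Those meeting one of the finitely many $(n-2)$-planes $\Lambda_e$ start from a set of zero area.

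(b) {\it The point $p$ lies in an active cell $e$, and the $\mu$-ray meets $Y_e$.} Then it has a common point in $G$ with the $\mu$-ray of some $\ell'\in\cD$ starting in the same cell. The two rays have close origins, hence close directions, and the field is almost constant on $e$. Thus the distance between $\ell$ and $\ell'$ tends to zero as the grid is refined. Since $\cC_j$ and $\cA\setminus\cC_j$ are disjoint compact sets, this case does not occur for a fine grid.

(c) {\it The point $p$ lies in an active cell $e$, and the $\mu$-ray meets $\Lambda_{e'}$ with $e'\ne e$.} Then $\langle v,m\rangle\ne0$. Denote by a bar the orthogonal projection onto the plane $U^\perp$, and let the points $\lambda,\lambda'$ be the projections of $\Lambda_e,\Lambda_{e'}$. The vector $m_e(p)$ lies in $U^\perp$ and is orthogonal to $\bar p-\lambda$. The vector
$$
w(p)=|d_e(p)|^2v-2\langle v,d_e(p)\rangle d_e(p)
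$$
equals $|d_e(p)|^2v'$, so $p$ is a zero of the function
$$
F(p)=\det\big(\bar p-\lambda',\ \bar w(p)\big).
$$
Foliate the hyperplane of the facet by parallel lines whose direction is not in $U$. Each of them meets $\Lambda_e$ at most once. So, if it meets $e$, then $m_e$, $d_e$ and $F$ continue analytically to an unbounded interval of it that contains its intersection with $e$.

Suppose that $F$ vanishes on this interval. Since $d_e$ is not identically zero, there are arbitrarily distant points $p$ of the interval with $d_e(p)\ne0$. At such points $v'=w/|d_e|^2$ is a unit vector satisfying (\ref{inv}), and $\bar v'$ is parallel to $\bar p-\lambda'$. Therefore
$$
|\langle v,m\rangle|=|\langle\bar v',m_e(p)\rangle|
\le\frac{|\langle\bar p-\lambda',m_e(p)\rangle|}{|\bar p-\lambda'|}
\le\frac{|\lambda-\lambda'|}{|\bar p-\lambda'|}\longrightarrow0,
$$
a contradiction. So the zeros of $F$ are isolated on each line of the foliation, and by Fubini's theorem they form a subset of $e$ of zero area.

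Discard the negligible set just considered. The remaining $\mu$-rays of $\cA\setminus\cC_j$ have closed union disjoint from $Y$, so a small closed neighborhood $Z$ of $Y$ in $G$ has the required property. This property is open in $\mu$, and we may replace $\mu$ on $K'$ by a simple approximation. The basic step is complete.

\medskip
{\it Conclusion.} Take the pairs $(j,m)$ in turn. For each pair, apply the basic step to each of the pieces that exist when its turn begins. Every change of the field is made so small that the results of the previous steps persist. After finitely many steps we have a simple field $\mu$ such that the $\mu$-rays of $\cC_j$ cross $G_j$ in a compact set $Y_j$ of arbitrarily small area, which all other $\mu$-rays miss. In particular, the sets $Y_j$ are disjoint from one another and from $K$. Let $Z_j$ be a small closed neighborhood of $Y_j$ in $G_j$. Then (\ref{sep}) holds for the $\mu$-rays.

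Finally, apply Lemma \ref{l:saw} with $y=a$ to the pieces of $K$ and the values of $\mu$, taking the support disjoint from the sets $Z_j$. Its parameters $\ve,\tau$, and then $\delta$, can be fixed at the very beginning so that the loss and the slope are as small as required; the field is kept within $\delta$ of $\nu$. The new first hits are flat. The new reflected rays are translates of the $\mu$-rays by $O(1/\omega)$, so (\ref{sep}) holds for large $\omega$.
\end{proof}

\section{Improving a scheme}

\begin{lemma}\label{l:imp}
Let $N$ be finite, $\ve\le1/16$ and $\rho>0$. Suppose that a finite body $B$ has a scheme of quality $\ve$ on a set $\cS$ of lines with directions in $V(N)$. Then there are a deformation $\phi$, of slope at most $\ve/200$ and shift less than $\rho$, and a scheme of quality $\ve/2$ for $\phi(B)$ on a set $\cS'\subset\cS$ with $\|\cS\setminus\cS'\|<11\ve$. The new path of each line has as many vertices as the old one, and they are moved by less than $\rho$. The inner vertices of the new paths form a set of area less than $\ve$.
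\end{lemma}

\begin{proof}
Make $B$ faceted. Discard the lines for which $a(\ell)$ or $b(\ell)$ is not flat. They form a negligible set, because for fixed $v$ the rays reflected from one facet are parallel, and there are countably many facets.

Cut the classes into smaller classes $\cC_j$ so that each $b(\cC_j)$ lies in one facet and the paths in a class are very close to each other. Precisely, we require that the required normals vary by less than $(\ve/2)^2/2000$ over all paths sufficiently close to those of one class. Move the relays slightly so that they are flat and all distinct, except that $\cC_j$ and $-\cC_j$ share theirs. Discard the negligible set of lines for which $a(\ell)$ or $b(\ell)$ is a relay.

Choose a representative in each class, with opposite representatives in opposite classes. Let $\nu_j$ be the required normal at the second vertex of the representative path of $\cC_j$. For a relay $q$, let $\nu_q$ be the required normal at $q$ of the representative path. These vectors differ from the actual normals by less than $\delta=\ve^2/1000$.

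Apply Lemma \ref{l:sep}, with $\cC_0=\emptyset$ and with $G_j$ the hyperplane of the facet containing $b(\cC_j)$. The deformation is the identity near the relays and near the sets $Z_j$. We may assume that each $Z_j$ lies in its facet and contains no relay. Now $b(\cC_j)$ lies in the interior of $Z_j$, and the first hits are flat and lie outside the sets $Z_j$ and the relays.

Apply Lemma \ref{l:saw} with $y=b$ and $\tau=\ve$ to the sets $Z_j$ with the vectors $\nu_j$ and to the relays $q$ with the vectors $\nu_q$, keeping the support away from the first hits. The slope is at most $3\ve/1000$ and the loss is at most $10\ve$. All earlier deformations and losses were arbitrarily small, so the stated bounds hold.

For large $\omega$ all vertices have moved as little as we wish, and by Lemma \ref{l:stab} the new paths are $(\ve/2)$-regular. The normal at each inner vertex is now exactly the required normal of the representative path. By the choice of the classes, the defects are less than $(\ve/2)^2/1000$. Finally, the inner vertices are the relays and points of the images of the sets $Z_j$, whose area is arbitrarily small.
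\end{proof}

\section{Constructing new mirrors}

\begin{lemma}\label{l:ext}
Let $N$ be finite and $\ve\le1/16$. Suppose that a finite body $B$ has a scheme of quality $\ve$ on $\cS$, whose inner vertices form a set of area less than $2\ve$. Let $\cR$ be a symmetric compact set of lines meeting $B$, disjoint from $\cS$, with $|\langle v,\nu(a(\ell))\rangle|>\ve$ on $\cR$. Let all lines of $\cS\cup\cR$ have directions in $V(N)$.

Then there are an arbitrarily small deformation $\phi$, a finite body $B'$ consisting of $\phi(B)$ and new domains of total boundary area less than $\ve$, and a scheme of quality $\ve$ for $B'$ on a set $\cS'\subset\cS\cup\cR$ with $\|(\cS\cup\cR)\setminus\cS'\|<5\ve$. For lines of $\cS\cap\cS'$ the number of vertices is unchanged, and the vertices lie on $\phi(\pl B)$, arbitrarily close to the old ones.
\end{lemma}

\begin{proof}
{\it Screens.} Let $W$ be the union of the links of the given paths that join two inner vertices. It is compact, and $W\cap B$ is the set of inner vertices. Discard from $\cR$ the lines whose first hit lies in a neighborhood of $W\cap B$ in $\pl B$ of area less than $2\ve$. The loss is less than $4\ve$; all later losses will be arbitrarily small. Make $B$ faceted. Here and below, $B$ and $W$ denote the current body and the corresponding set of links.

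The set $a(\cR)$ is disjoint from $W$. Hence there is $s>0$ such that, for every $\ell\in\cR$, the initial segment of length $2s$ of the reflected ray lies in $\Omega\setminus W$ and meets $B$ only at $a(\ell)$. Cut $\cR$ into small sets $\cC_1,\ldots,\cC_J$. Let $G_j$ be the hyperplane orthogonal to the reflected ray of one line of $\cC_j$, at distance $s$ from its origin. All reflected rays of $\cC_j$ cross $G_j$ near this place and almost orthogonally. Lemma \ref{l:sep}, with $\cC_0=\cS$, gives sets $Z_j\subset\Omega\setminus(B\cup W)$ of arbitrarily small area.

\medskip
{\it Second mirrors.} Take a fine cubic grid in $G_j$, and discard the lines of $\cC_j$ whose reflected rays cross $G_j$ at a wall of the grid. They form a negligible set, since the first hits are flat. The remaining crossing points lie in the interiors of finitely many disjoint closed cubes contained in $Z_j$. Behind each cube put a thin smooth convex domain with a flat face in $G_j$, containing these crossing points in the interior of the face.

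If the domains are thin enough, they lie in $\Omega$, are disjoint from each other and from $B\cup W$, and are missed by the reflected rays of all lines outside $\cC_j$. Their total boundary area is arbitrarily small. Discard all lines that meet them, and call the enlarged body $B^*$. The old paths are unobstructed. For $\ell\in\cR$, the point $b(\ell)$ is now an almost orthogonal hit on a new flat face.

\medskip
{\it Relays.} For $\ell\in\cR$ let $c(\ell)$ be the point at distance $s'$ from $b(\ell)$ on the ray reflected at $b(\ell)$. Choose $s'>0$ so that these segments lie in $\Omega$ and meet $B^*$ only at $b(\ell)$. Cut $\cR$ into very small classes. For each pair of opposite classes choose representatives $\pm\ell_0$, and join $c(\ell_0)$ to $c(-\ell_0)$ by a broken line in the connected open set $\Omega\setminus B^*$. Its vertices will be the relays of this pair. Together with $a(\pm\ell_0)$ and $b(\pm\ell_0)$ they form the representative path.

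We may assume that $|u_i-u_{i-1}|>1$ at each relay of this path. Indeed, if this fails at a vertex $q$, insert after $q$ the vertex $q-tu_{i-1}$ with small $t>0$; then the inequality holds at both. Next move the new relays into general position, so that they are distinct and none of them lies on a link joining two other relays, old or new.

If the classes and these changes are small enough, then for all $\ell\in\cR$ the link from $b(\ell)$ to the first relay meets $B^*$ only at $b(\ell)$, and the defect at $b(\ell)$ is less than $\ve^2/1000$. Moreover, the required normals at the relays differ from those of the representative path by less than $\ve^2/1000$.

Consider the lines of $\cS\cup\cR$ for which some link contains a new relay $q$ that is not an endpoint of this link. They form a compact set, and we claim that it is negligible. Links joining two relays are excluded by general position. Fix $v$. Only one line passes through $q$, and at most one reflected ray from each facet does. A link from $b(\pm\ell)$ to a relay $q'$ contains $q$ only if $b(\pm\ell)$ is one of the countably many points where the line $qq'$ crosses $\pl B^*$ transversally. Each such point is again reached by at most one reflected ray from each facet. This proves the claim, and we discard these lines.

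At each new relay put a tiny ball that has the relay on its boundary, with outer normal equal to the required normal of the representative path. The two adjacent links of any path of the class lie on the outer side of the tangent hyperplane, with $|\langle u,\nu\rangle|>1/4$. All other links are at a positive distance from the relay. So for small radii no path is obstructed, and we obtain the required body $B'$ and scheme.
\end{proof}

\section{Constructing the invisible body}

Let $m_1,m_2,\ldots$ be a dense sequence in $S^{n-1}$ containing $M_0$. Let $B_0\subset\Omega$ be a thin closed neighborhood of $D$ with smooth connected boundary. Put
$$
\ve_k=2^{-k-4},\qquad A=e^n\big(\operatorname{area}(\pl B_0)+1\big),\qquad C=A+30 .
$$
We construct finite bodies $B_k$, finite sets $N_k\subset S^{n-1}$ and schemes on sets $\cS_k$, starting with $N_0=\emptyset$ and $\cS_0=\emptyset$, such that

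(A) the scheme for $B_k$ has quality $\ve_k$, and its classes are finite unions of closed balls;

(B) for each $v\in V(N_k)$, the lines with direction $v$ that meet $B_k$ and are not interior to $\cS_k$ have measure less than $C\ve_k$.

Given these objects, choose $\rho_k>0$, with $\rho_k\le\rho_{k-1}/2$ for $k\ge1$, so small that the following conditions hold.

($\alpha$) Lemma \ref{l:stab} applies to the paths of the scheme with $\tau=\ve_k$ and $\rho=\rho_k$.

($\beta$) Let $\cE_k$ be the set of lines that pass within distance $\rho_k$ of $B_k$ and are not interior to $\cS_k$. Then $|(\cE_k)_v|<C\ve_k$ whenever $\dist(v,V(N_k))\le\rho_k$. This is possible by (B) and Lemma \ref{l:usc}.

($\gamma$) The number $3\rho_k$ is less than the distance between any two domains of $B_k$, between any two points of $N_k$, and from $B_k$ to $\R^n\setminus\Omega$. Also $\rho_0<\dist(D,\R^n\setminus B_0)$.

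The passage from $k$ to $k+1$ consists of four operations.

\medskip
1) For each $m\in N_k$ choose a {\it companion} $m'\ne m$ with $|m-m'|<\rho_k/2$. Let $N_{k+1}$ consist of $N_k$, the companions, and $m_{k+1}$.

2) Restrict the scheme to the lines with directions in $V(N_{k+1})$, and apply Lemma \ref{l:imp} with $\ve=\ve_k$ and $\rho=\rho_k/4$. We obtain a body $\tilde B_k$ with a scheme of quality $\ve_{k+1}$.

3) Let $\cT$ be the compact set of lines that meet $\pl\tilde B_k$ at some point where $|\langle v,\nu\rangle|\le\ve_{k+1}$. By the area formula, $\|\cT\|\le A\ve_{k+1}$; the bound $A$ on the areas is checked below. The boundary of $\cS_k$ is negligible by (A). So $\cT\cup\pl\cS_k$ has a symmetric open neighborhood $\cU$ with $\|\cU\|\le(A+1)\ve_{k+1}$. Let $\cR$ be the set of lines with directions in $V(N_{k+1})$ that meet $\tilde B_k$ and do not belong to $\cU\cup\cS_k$. It is compact. Apply Lemma \ref{l:ext} with $\ve=\ve_{k+1}$, and call the resulting body $B_{k+1}$.

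A line that meets $\tilde B_k$ and is not in $\cT$ meets the interior of $\tilde B_k$. Hence the lines meeting $\tilde B_k$, together with $\cU$, form an open set. We take the deformation in Lemma \ref{l:ext} so small that every line meeting the image of $\tilde B_k$ belongs to this set.

4) Enlarge the classes slightly and symmetrically to finite unions of closed balls that contain the former classes in their interiors. Their union is $\cS_{k+1}$. The enlargement is so slight that the classes coming from $\cR$ remain disjoint from $\cS_k$, and each of the others meets only one class of $\cS_k$.

\medskip
Property (A) holds for $k+1$. Consider a line with direction in $V(N_{k+1})$ that meets $B_{k+1}$ and is not interior to $\cS_{k+1}$. It belongs to $\cU$, or meets a new domain, or was discarded in operation 2 or 3. The total measure of such lines in one direction is at most $(A+1+1+22+5)\ve_{k+1}<C\ve_{k+1}$, which proves (B).

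Let $\phi_k$ be the composition of the deformations in operations 2 and 3. Taking the second one small enough, we also have the following.

(C) The slope of $\phi_k$ is less than $\ve_k/100$, its shift is less than $\rho_k/2$, and $B_{k+1}$ consists of $\phi_k(B_k)$ and some new domains.

(D) For $\ell\in\cS_k\cap\cS_{k+1}$, the two paths have the same number of vertices. The new vertices lie on $\phi_k(\pl B_k)$, within $\rho_k/2$ of the old ones.

Each step multiplies the boundary area by at most $(1+\ve_k/100)^{n-1}$ and adds at most $\ve_{k+1}$. So the areas never exceed $A$, as was used above.

By (C), the deformations $\phi_j\circ\cdots\circ\phi_k$ converge in $C^1$, as $j\to\infty$, to a deformation $\Psi_k$ of slope less than $\ve_k/20$ and shift at most $\rho_k$. Since $\Psi_k=\Psi_{k+1}\circ\phi_k$, each finite body $\Psi_k(B_k)$ is obtained from the preceding one by adding domains. Put
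$$
B=\bigcup_{k\ge0}\Psi_k(B_k),\qquad
M=\{m\in S^{n-1}:\ \dist(m,N_k)\le\rho_k\ \text{for all large }k\}.
$$
Then $B$ is a union of countably many disjoint compact domains with $C^1$ boundaries, and $D\subset B\subset\Omega$ by ($\gamma$).

The set $M$ contains every $m_i$, and hence $M_0$. Start from a point of $N_k$, and at each subsequent step either stay in place or move to the companion. The resulting sequence converges to a point that is within $\rho_j$ of its term in $N_j$ for every $j\ge k$, and which therefore belongs to $M$. By ($\gamma$), different sequences of choices give different limits. So $M$ contains a Cantor set within distance $\rho_k$ of each point of $N_k$. Since the sequence $m_i$ is dense and $\rho_k\to0$, statement (i) follows. It remains to prove (iii).

\begin{lemma}\label{l:invis}
The body $B$ is invisible along every $v\in V(M)$.
\end{lemma}

\begin{proof}
Let $v\perp m$ with $m\in M$. For large $k$ there is a point of $N_k$ within $\rho_k$ of $m$. The shortest rotation taking $m$ to this point moves $v$ by at most $\rho_k$, so $\dist(v,V(N_k))\le\rho_k$. By ($\beta$) and the Borel--Cantelli lemma, almost every line $\ell$ with direction $v$ belongs to only finitely many of the sets $\cE_k$.

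Suppose that such a line meets $B$. Then for all large $k$ it meets $\Psi_k(B_k)$, and so passes within $\rho_k$ of $B_k$. Therefore $\ell\in\cS_k$ for all $k\ge k_0$, for some $k_0$.

By (D), the paths of $\ell$ at the steps $k\ge k_0$ have the same number of vertices and converge to a path $\Gamma$ for $\ell$. By (D) and ($\gamma$), each vertex stays on the successive images of one and the same domain of $B_{k_0}$. Thus, for every $k\ge k_0$, the vertices of $\Gamma$ lie on $\Psi_k(\pl B_k)$, within $\rho_k$ of those of the $k$th path. By ($\alpha$), $\Gamma$ is $(\ve_k/2)$-regular for $\Psi_k(B_k)$. As this holds for every $k\ge k_0$, the links of $\Gamma$ meet $B$ only at their endpoints, and they do so transversally.

The deformations converge in $C^1$, so the normals at the vertices of the $k$th path converge to the normals at the vertices of $\Gamma$. The required normals converge as well, and the defects at the $k$th step are less than $\ve_k^2/1000$. Hence $\Gamma$ has zero defects. It is a billiard trajectory with finitely many reflections whose first and last links lie on $\ell$ and have direction $v$.
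\end{proof}

This completes the proof of Theorem \ref{t1}.

The last argument shows that every line of the Borel set $\liminf\cS_k$ carries an invisible trajectory. By Fubini's theorem, this set has full measure in the $(2n-3)$-dimensional family of lines that meet $D$ and are orthogonal to a fixed $m\in M$. This gives the dimension bound stated in the introduction.

\end{document}
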